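\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A short proof of the sharp threshold for string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{vkf}{Van Kampen--Flores Theorem}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
A theorem of Tomon says that if at most $(\frac14-\epsilon)\frac{n^2}{2}$ pairs among $n$ curves in the plane intersect, then there are two subfamilies of size $\Omega_\epsilon(n)$ such that no curve of the first meets a curve of the second. We give a short proof, which needs no regularity lemma, no separator theorem and no case analysis.

The argument also confirms Tomon's conjecture that the corresponding threshold for graphs with no induced weak-subdivision of $K_t$ is $\frac{1}{t-1}$.
\end{abstract}

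\section{Introduction}

By a \emph{curve} we mean a continuous image of $[0,1]$ in the plane. A graph is a \emph{string graph} if its vertices can be represented by curves so that two distinct vertices are adjacent exactly when their curves meet. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge runs between them.

Sparse string graphs are easy to break apart. Extending the planar separator theorem of Lipton and Tarjan \cite{LT79}, Fox and Pach \cite{FP10} and Matou\v{s}ek \cite{M14} found small balanced separators in them. The optimal bound, $O(\sqrt m)$ for string graphs with $m$ edges, was claimed by Lee \cite{L17}. An error was later found in his argument, and Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak \cite{DRSW} supplied a new proof. The bound implies that string graphs of sufficiently small edge density have two anticomplete sets of linear size. This also follows from a theorem of Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} on induced subdivisions.

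How small must the density be? Pach and Tomon \cite{PT19} observed that it cannot exceed $\frac14$. Four equal cliques, joined by random edges of small density, form a string graph in which anticomplete pairs have only logarithmic size. They proved that $\frac14$ is the threshold for $x$-monotone curves, and Tomon \cite{T19} settled the general case.

\begin{theorem}[\cite{T19}]\label{thm:main}
For each $\epsilon>0$ there is a $\delta>0$ such that every string graph with $n\geq2$ vertices and at most $(\frac14-\epsilon)\frac{n^2}{2}$ edges has anticomplete sets $A$ and $B$ with $|A|=|B|\geq\delta n$.
\end{theorem}

The proof in \cite{T19} begins with the separator theorem and Szemer\'edi's regularity lemma. It then rounds the weights of the reduced graph, symmetrizes it, and examines the resulting weighted graphs on up to eight vertices case by case. This yields between five and eight parts, into which a forbidden subgraph is embedded.

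We keep Tomon's forbidden subgraph, a weak-subdivision of $K_5$, and his plan of embedding it greedily, branch-vertices first. The rest is replaced. Five sets that suit the embedding are obtained at once, by minimizing the sum of their pairwise densities with a small penalty for being small (Lemma \ref{lemma:box}). This one step does the work of the regularity lemma, the rounding, the symmetrization and the case analysis. A parity argument (Lemma \ref{lemma:good}) takes the place of the separator theorem. Only two classical facts about the plane are quoted, and both are stated below.

Theorem \ref{thm:main} is proved in Section \ref{sect:proof}. In Section \ref{sect:remarks} we deduce the conjecture of \cite{T19} on weak-subdivisions of $K_t$.

\subsection{Preliminaries and notation}

Let $G$ be a graph. We write $N[v]$ for the set consisting of $v$ and its neighbors. For nonempty sets $A,B\subset V(G)$, \emph{which may overlap}, put
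$$d(A,B)=\frac{|\{(a,b)\in A\times B: b\in N[a]\}|}{|A||B|}.$$

The first fact we quote is that every cycle of a graph drawn on the sphere without crossings separates the faces. In its usual mod $2$ form, it says that if $Z$ is a set of edges of a triangulation of the sphere in which all degrees are even, then the triangles can be colored $0$ and $1$ so that the color changes across an edge exactly when that edge is in $Z$. The second fact is the following, see \cite[Theorem 5.1.1]{M03}.

\begin{vkf}
For every continuous map of $K_5$ into the plane, there are two edges with no common endpoint whose images intersect.
\end{vkf}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Geometry enters through two lemmas, after which the problem is about abstract graphs. For $0<c<1$, call a graph $G$ \emph{$c$-good} if every nonempty $U\subset V(G)$ contains either a vertex $v$ with $|N[v]\cap U|\geq c|U|$, or two anticomplete sets of size at least $c|U|$.

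\begin{lemma}\label{lemma:good}
Every string graph is $\frac1{12}$-good.
\end{lemma}

Any positive constant would do, so a reader willing to quote \cite{DRSW} or \cite{CSSS} may skip the proof. Its second half adapts the coning argument from Gromov's overlap theorem \cite{G10}, which here plays the role of the fundamental cycles of \cite{LT79}. Growing a connected set until it meets enough objects is a standard device, used for instance in \cite{CSSS}.

\begin{proof}
Induced subgraphs of string graphs are string graphs, so we may take $U=V(G)$. Let $n=|U|$ and $s=n/12$. Suppose that $|N[v]|<s$ for all $v$, and that there are no two anticomplete sets of size at least $s$.

Place the curves on the sphere. Take a triangulation in which every triangle has diameter less than half the distance between any two disjoint curves, and call its vertices \emph{nodes}. Replace each curve by the set of nodes of the closed triangles that it meets, and call this set a \emph{string}. Strings are connected in the triangulation, and two strings intersect exactly when their curves do. For a set $P$ of nodes, let $M(P)$ be the family of strings that meet $P$. Then $|M(P)|<s$ if $P$ is a string, and hence also if $P$ is a single node.

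Adding one node at a time, we find a connected set $R$ with $s\leq|M(R)|<2s$. Call a string \emph{remote} if it meets no member of $M(R)$. The remote strings are anticomplete to $M(R)$, so there are fewer than $s$ of them. Fix $o\in R$, and for each node $x$ choose a walk $P_x$ from $x$ to $o$ as follows. Walk from $x$ until you first reach a string $\beta$ that is not remote. Continue inside $\beta$ to a string $\alpha\in M(R)$, then inside $\alpha$ to $R$, and then inside $R$ to $o$. Every string meeting $P_x$ is remote or lies in $M(R)\cup M(\alpha)\cup M(\beta)$. Hence, for any three nodes $x,y,z$,
\begin{equation}\label{eq:three}
|M(P_x\cup P_y\cup P_z)|<s+2s+3\cdot 2s=9s.
\end{equation}

For an edge $e=xy$ of the triangulation, let $Z_e$ be the set of edges used an odd number of times by the closed walk formed by $P_x$, $e$ and $P_y$. All degrees in $Z_e$ are even, so there is a $0/1$ coloring $\chi_e$ of the triangles that changes exactly across $Z_e$. If a string avoids $P_x\cup P_y$, then all triangles with a node in this string have the same color, which we call the \emph{$e$-color} of the string. Strings of different $e$-colors are disjoint. So, after swapping the two colors if necessary, fewer than $s$ strings have $e$-color $1$.

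For a triangle $F=xyz$, consider the function
$$g_F=\chi_{xy}+\chi_{yz}+\chi_{zx}+\mathbf 1_F \pmod 2$$
on the set of triangles, where $\mathbf 1_F$ is $1$ on $F$ and $0$ elsewhere. In the mod $2$ sum $Z_{xy}+Z_{yz}+Z_{zx}$ the walks $P_x,P_y,P_z$ cancel, leaving the three sides of $F$. Thus $g_F$ changes across no edge, and is constant. Every edge lies in two triangles, so $\sum_Fg_F=\sum_F\mathbf 1_F=1$. Therefore $g_F$ is identically $1$ for some $F=xyz$.

Now take a string that avoids $P_x\cup P_y\cup P_z$, and evaluate $g_F$ at a triangle with a node in this string. That triangle is not $F$, so the string has $e$-color $1$ for some side $e$ of $F$. Hence there are fewer than $3s$ such strings. Together with (\ref{eq:three}), this gives $n<12s$, a contradiction.
\end{proof}

Following \cite{T19}, an \emph{induced weak-$2$-subdivision of $K_t$} in $G$ is a collection of distinct vertices $v_i$ and $x_{ij}$, where $i,j\in[t]$ and $i\neq j$, such that
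\begin{itemize}
\item the neighbors of $v_i$ in the collection are exactly the vertices $x_{ij}$ with $j\neq i$;
\item $x_{ij}$ is adjacent to $x_{ji}$;
\item $x_{ij}$ is not adjacent to $x_{kl}$ if $\{i,j\}\cap\{k,l\}=\emptyset$.
\end{itemize}
The next observation also appears in \cite{T19}.

\begin{lemma}\label{lemma:K5}
No string graph has an induced weak-$2$-subdivision of $K_5$.
\end{lemma}

\begin{proof}
Suppose one does, and pick a point $p_i$ on the curve of $v_i$. Join $p_i$ to $p_j$ by a path inside the union of the curves of $v_i,x_{ij},x_{ji},v_j$. For disjoint pairs $\{i,j\}$ and $\{k,l\}$ these unions are disjoint, contrary to the van Kampen--Flores theorem.
\end{proof}

By Lemmas \ref{lemma:good} and \ref{lemma:K5}, Theorem \ref{thm:main} follows from the case $t=5$, $c=\frac1{12}$ of the next statement, after discarding vertices to make the two sets equal in size.

\begin{theorem}\label{thm:graph}
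For all $t\geq3$, $0<c<1$ and $\epsilon>0$ there is a $\delta>0$ with the following property. Every $c$-good graph with $n\geq 2$ vertices and at most $(\frac1{t-1}-\epsilon)\frac{n^2}{2}$ edges contains two anticomplete sets of size at least $\delta n$, or an induced weak-$2$-subdivision of $K_t$.
\end{theorem}

We find $t$ large sets with few edges between them in Section \ref{sect:box}, and embed the subdivision into them in Section \ref{sect:embedding}. Section \ref{sect:end} combines the two steps.

\subsection{Finding a sparse tuple}\label{sect:box}

Call a tuple $(X_1,\dots,X_t)$ of nonempty sets of vertices \emph{$(\gamma,\epsilon)$-sparse} if
$$\sum_{i\neq k}d(Y_i,Y_k)\leq1-\epsilon$$
for every $k\in[t]$ and all subsets $Y_i\subset X_i$ with $|Y_i|\geq\gamma|X_i|$, $i\in[t]$.

The following lemma is the source of the constant $\frac1{t-1}$. Its idea is that a set sending too many edges to the other $t-1$ sets could profitably be replaced by the whole vertex set. Trading size against density in this way is familiar from arguments that find a single regular pair, see for example \cite{PRR02}.

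\begin{lemma}\label{lemma:box}
For all $t\geq3$ and $0<\gamma,\epsilon<1$ there is a $\kappa>0$ with the following property. If $G$ has $n$ vertices and $|N[v]|\leq\frac{1-2\epsilon}{t-1}n$ for all $v$, then $G$ has a $(\gamma,\epsilon)$-sparse tuple $(X_1,\dots,X_t)$ with $|X_i|\geq\kappa n$ for all $i$.
\end{lemma}

\begin{proof}
Let $V=V(G)$. A \emph{box} is a product $Y=Y_1\times\dots\times Y_t$ of nonempty subsets of $V$. Put
$$f(Y)=\sum_{i<j}d(Y_i,Y_j).$$
This is the average, over $(y_1,\dots,y_t)\in Y$, of the number of pairs $i<j$ with $y_j\in N[y_i]$. Let $\eta=\epsilon\gamma^t/(t+1)$, and choose a box $X=X_1\times\dots\times X_t$ that minimizes
$$f(X)-\eta\ln|X|.$$
Comparison with $V^t$ gives $|X|\geq\kappa n^t$, where $\kappa=\exp(-\binom t2/\eta)$. Hence $|X_i|\geq\kappa n$ for all $i$. Comparison with an arbitrary box $Z$ gives
\begin{equation}\label{eq:min}
f(X)-f(Z)\leq\eta\ln\frac{|X|}{|Z|}\leq\eta\frac{|X|}{|Z|}.
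\end{equation}

Let $Y\subset X$ be a box with $|Y_i|\geq\gamma|X_i|$ for all $i$, and let $k\in[t]$. Split $X\setminus Y$ into at most $t$ boxes $Z$, according to the first coordinate $i$ that falls outside $Y_i$. As $f$ is an average, (\ref{eq:min}) yields
$$|Y|\,\bigl(f(Y)-f(X)\bigr)=\sum_Z|Z|\,\bigl(f(X)-f(Z)\bigr)\leq t\eta|X|.$$
Let $Y'$ be obtained from $Y$ by replacing $Y_k$ with $V$. Since $|Y'|\geq|Y|$, (\ref{eq:min}) also yields $f(X)-f(Y')\leq\eta|X|/|Y|$. Therefore
$$\sum_{i\neq k}d(Y_i,Y_k)-\sum_{i\neq k}d(Y_i,V)=f(Y)-f(Y')\leq(t+1)\eta\frac{|X|}{|Y|}\leq\epsilon.$$
The second sum is at most $1-2\epsilon$ by the degree condition, so the first is at most $1-\epsilon$.
\end{proof}

\subsection{Embedding}\label{sect:embedding}

\begin{lemma}\label{lemma:embedding}
For all $t\geq3$ and $0<c,\epsilon<1$ there is a $\gamma\in(0,1)$ with the following property. Let $G$ be a $c$-good graph with a $(\gamma,\epsilon)$-sparse tuple $(X_1,\dots,X_t)$, where $|X_i|\geq m\geq t/(c\gamma)$ for all $i$. If $G$ has no two anticomplete sets of size at least $c\gamma m$, then it has an induced weak-$2$-subdivision of $K_t$.
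\end{lemma}

\begin{proof}
Put $\theta=\min\{c/4,\epsilon\}$, $r=t+\binom t2$ and $\gamma=\theta^r/(2t)$. We choose the $t$ vertices $v_i$, and then the $\binom t2$ edges $x_{ij}x_{ji}$, one per step. We maintain candidate sets $U_i\subset X_i$, starting with $U_i=X_i$. Each step will keep at least a $\theta$ fraction of each $U_i$, so we always have $|U_i|\geq2t\gamma|X_i|$.

Every step starts with the same preparation. For $i\neq k$, let $B_{ik}$ consist of $\lceil\gamma|X_i|\rceil$ vertices $x\in U_i$ with the largest values of $|N[x]\cap U_k|$, and let
$$U_i'=U_i\setminus\bigcup_{k\neq i}B_{ik}.$$
As $\gamma|X_i|\geq t$, at most $t\gamma|X_i|$ vertices are removed, so $|U_i'|\geq|U_i|/2\geq\gamma m$. For any $k$ and any vertices $u_i\in U_i'$, $i\neq k$, sparseness gives
\begin{equation}\label{eq:room}
\sum_{i\neq k}|N[u_i]\cap U_k|\leq\sum_{i\neq k}d(B_{ik},U_k)\,|U_k|\leq(1-\epsilon)|U_k|.
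\end{equation}

\emph{Choosing $v_i$.} The set $U_i'$ contains no two anticomplete sets of size at least $c|U_i'|$. Since $G$ is $c$-good, some $v_i\in U_i'$ has $|N[v_i]\cap U_i'|\geq c|U_i'|$. Keep in $U_i$ only the neighbors of $v_i$. As $c|U_i|\geq4$, this leaves at least $c|U_i|/2-1\geq\theta|U_i|$ vertices. For each $k\neq i$, delete $N[v_i]$ from $U_k$. By (\ref{eq:room}), this leaves at least $\epsilon|U_k|$ vertices.

After these $t$ steps, the $v_i$ are distinct and pairwise nonadjacent. Each vertex of $U_i$ is a neighbor of $v_i$ and lies outside $N[v_k]$ for all $k\neq i$. In particular, the sets $U_i$ are pairwise disjoint and contain none of $v_1,\dots,v_t$.

\emph{Choosing $x_{ij}$ and $x_{ji}$.} The sets $U_i'$ and $U_j'$ are too large to be anticomplete, so there is an edge $x_{ij}x_{ji}$ with $x_{ij}\in U_i'$ and $x_{ji}\in U_j'$. Delete $x_{ij}$ from $U_i$ and $x_{ji}$ from $U_j$, which keeps more than half of each. For each $k\notin\{i,j\}$, delete $N[x_{ij}]\cup N[x_{ji}]$ from $U_k$. By (\ref{eq:room}), this leaves at least $\epsilon|U_k|$ vertices.

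The chosen vertices are distinct, and the first two conditions in the definition of a weak-$2$-subdivision hold by construction. For the third, let $\{k,l\}$ be disjoint from $\{i,j\}$ and treated after it. Then $x_{kl}$ and $x_{lk}$ were taken from sets containing no neighbor of $x_{ij}$ or $x_{ji}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}\label{sect:end}

It remains to pass from the number of edges to the maximum degree.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
We may assume $\epsilon<\frac1{t-1}$. Take $\gamma$ from Lemma \ref{lemma:embedding} and then $\kappa$ from Lemma \ref{lemma:box}, both with $\epsilon/4$ in place of $\epsilon$. Set
$$\delta=\min\left\{\frac{\epsilon^2}{4},\ \frac{c\gamma\kappa\epsilon}{t}\right\}.$$
Let $G$ be a graph as in the theorem. It has fewer than $\binom n2$ edges, so if $n\leq1/\delta$, then two nonadjacent vertices give the required sets. Assume $n>1/\delta$.

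Let $p=\frac1{t-1}-\frac\epsilon2$, and choose $W\subset V(G)$ maximizing $p|W|^2/2-|E(G[W])|$. The value at $V(G)$ is at least $\epsilon n^2/4$, and $p\leq\frac12$, so $|W|\geq\sqrt\epsilon\,n\geq\epsilon n\geq4/\epsilon$. Deleting a vertex from $W$ does not increase the value, so all degrees in $G[W]$ are at most $p|W|$. Thus every $v\in W$ satisfies
$$|N[v]\cap W|\leq\left(p+\frac\epsilon4\right)|W|\leq\frac{1-\epsilon/2}{t-1}|W|.$$
By Lemma \ref{lemma:box}, $G[W]$ has a $(\gamma,\epsilon/4)$-sparse tuple whose sets have size at least $m=\kappa\epsilon n\geq t/(c\gamma)$. As $G[W]$ is $c$-good and $c\gamma m\geq\delta n$, Lemma \ref{lemma:embedding} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

A \emph{weak-subdivision} of $K_t$ arises by subdividing every edge at least once, and then adding any number of edges between new vertices that lie on different edges of $K_t$ with a common endpoint. Weak-$2$-subdivisions are a special case. Tomon \cite[Conjecture 16]{T19} proposed the following statement, noted that its constant would be optimal, and sketched a proof for density $\frac1{2(t-1)}$.

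\begin{theorem}
For all $t\geq3$ and $\epsilon>0$ there is a $\delta>0$ such that every graph with $n\geq2$ vertices, at most $(\frac1{t-1}-\epsilon)\frac{n^2}2$ edges and no induced weak-subdivision of $K_t$ has two anticomplete sets of size at least $\delta n$.
\end{theorem}

\begin{proof}
The main result of \cite{CSSS} states that for every graph $H$ there is a $c\in(0,1)$ such that any graph on $n\geq2$ vertices with no induced subdivision of $H$ has a vertex of degree at least $cn$ or two anticomplete sets of size at least $cn$. Let $H$ be $K_t$ with every edge subdivided once. Every subdivision of $H$ is a weak-subdivision of $K_t$, so the graphs in question are $c$-good. Now apply Theorem \ref{thm:graph}.
\end{proof}

For string graphs, the constants above are $\gamma=\Theta(\epsilon^{15})$ and $\eta=\Theta(\epsilon^{76})$. So Theorem \ref{thm:main} holds with $\delta=\exp(-O(\epsilon^{-76}))$, whereas the regularity lemma gives a bound of tower type. We do not know whether $\delta$ can be taken polynomial in $\epsilon$.

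\end{document}
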